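# Second-Order Coding Rate of Massive MIMO Systems Without Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random matrix theory has provided finite blocklength (FBL) bounds for massive MIMO systems whose blocklength is proportional to the number of antennas. These bounds assume that the receiver knows the channel, although the number of channel coefficients is then comparable to the number of transmitted symbols. In this paper, we remove this assumption for the Rayleigh channel. For every signal-to-noise ratio (SNR) and all ratios between the blocklength and the numbers of antennas, we prove that the largest code with error probability $\varepsilon$ has logarithmic size $N^2C_\star+N\sqrt{V_\star}\,\Phi^{-1}(\varepsilon)+o(N)$, where $N$ is the number of receive antennas. The capacity $C_\star$ is the maximum of an explicit strictly concave functional of the codeword spectrum, and the dispersion $V_\star>0$ is an explicit integral at the maximizer. The main step is a central limit theorem (CLT) for the noncoherent mutual information density (MID), which holds for arbitrary bounded spectra.

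## I. Introduction

For many channels, the largest size $G^*(\varepsilon)$ of a code with blocklength $n$ and error probability $\varepsilon$ obeys the normal approximation [1], [2]

$$\log G^*(\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).\tag{1}$$

The capacity $C$ and the dispersion $V$ come from the mean and variance of the MID. When a short packet is sent between large antenna arrays, the blocklength and the array sizes are comparable, so the relevant counterpart of (1) lets them grow together.

### A. FBL Analysis of Coherent Massive MIMO Systems

Hoydis, Couillet, and Piantanida [3] proved a CLT for the MID of Rayleigh channels in this regime and derived bounds on the optimal error probability. Zhang and Song [4] did the same for Rayleigh-product channels. In both works the upper and lower bounds have different variances, and the receiver has perfect channel state information (CSI). The effect of CSI acquisition is raised as a further problem in [4].

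With a fixed number of antennas, the absence of receiver CSI changes neither of the first two terms for quasi-static channels [5]. This result does not apply to growing arrays, where even one pilot per transmit antenna occupies a nonvanishing fraction of the packet.

### B. Noncoherent MIMO Systems

Marzetta and Hochwald [6] showed that a capacity-achieving input without CSI is the product of a diagonal matrix and an isotropic unitary matrix. The optimal diagonal factor is not known in general. Zheng and Tse [7] and Yang, Durisi, and Riegler [8] found high SNR expansions of the capacity. For large systems at finite SNR, Takeuchi *et al.* [9] evaluated a lower bound by the replica method. The closest second-order result is the high SNR normal approximation of Qi and Koch [10], for fixed arrays and many sufficiently long fading blocks.

### C. Challenges

The noncoherent output density is a Harish-Chandra–Itzykson–Zuber integral of extensive rank. Guionnet and Zeitouni [11] determined its logarithm up to $o(N^2)$. The connection of this leading term with logarithmic energy is known from matrix denoising [12]; see [13] for a recent account. A second-order coding theorem needs accuracy $o(N)$.

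Expansions to that order for log-gases, such as [14], assume a regular limiting spectrum. We cannot make this assumption, because the converse must cover every codeword. A codeword spectrum may produce gaps and cusps, and it may be unbounded.

### D. Contributions

(i) We determine the mean of the noncoherent MID up to $o(N)$, uniformly over bounded spectra, and prove a CLT with explicit variance.

(ii) We write the limiting mean as a strictly concave functional and show that the optimal spectrum is unique and bounded.

(iii) We determine the second-order coding rate, with matching achievability and converse, at every SNR and every $\varepsilon\in(0,1)$. We also obtain the ergodic capacity of the channel in [6] up to $o(1)$ nats per channel use.

**Table I. Second-order results for Rayleigh MIMO channels.**

| | Fixed arrays | Arrays proportional to blocklength |
|---|---|---|
| Receiver CSI | Quasi-static [5] | Bounds [3], [4] |
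| No CSI | Quasi-static [5], high SNR [10] | Exact (this work) |

*Paper Organization:* Section II gives the model, Section III the CLT, and Section IV the coding theorem. Section V concludes. Proofs are in the appendices.

*Notations:* $\Phi$ is the standard normal distribution function, $\jmath$ the imaginary unit, $\mathbb C^+$ the upper half-plane, and $dA$ the area measure. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We write $\delta_s$ for a point mass and $x_+=\max(x,0)$. Logarithms are natural, and convergence of measures is weak.

## II. System Model and MID

With $M$ transmit antennas, $N$ receive antennas, and blocklength $n$, the received matrix is

$$\mathbf R=\mathbf H\mathbf X+\sigma\mathbf W.\tag{2}$$

The matrices $\mathbf H\in\mathbb C^{N\times M}$ and $\mathbf W\in\mathbb C^{N\times n}$ are independent, with i.i.d. $\mathcal{CN}(0,1/M)$ and $\mathcal{CN}(0,1)$ entries. Neither terminal knows $\mathbf H$. Every codeword satisfies

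$$\operatorname{Tr}\mathbf X\mathbf X^H\le Mn.\tag{3}$$

**Assumption A.** (Asymptotic regime) $M,N,n\to\infty$ with $\rho=n/M$, $c=n/N$, and $\sigma^2$ fixed in $(0,\infty)$.

Let $\mathbf Y=\mathbf R/\sigma$ and $\boldsymbol\Sigma=\mathbf I_n+\mathbf X^H\mathbf X/(M\sigma^2)$. Given $\mathbf X$, we may write $\mathbf Y=\mathbf G\boldsymbol\Sigma^{1/2}$, where $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Thus

$$p(\mathbf Y|\boldsymbol\Sigma)=\pi^{-Nn}(\det\boldsymbol\Sigma)^{-N}\exp(-\operatorname{Tr}\mathbf Y\boldsymbol\Sigma^{-1}\mathbf Y^H).\tag{4}$$

Let $\mathbf s=(s_1,\dots,s_n)$ be the eigenvalues of $\boldsymbol\Sigma$, and call $\nu_{\mathbf s}=\frac1n\sum_j\delta_{s_j}$ the spectrum. Among compactly supported probability measures on $[1,\infty)$, define

$$\mathcal K(P)=\Big\{\nu:\ \int(s-1)\,d\nu\le P,\quad \nu(\{1\})\ge1-\rho^{-1}\Big\}.\tag{5}$$

A matrix $\boldsymbol\Sigma$ arises from a codeword exactly when $\nu_{\mathbf s}\in\mathcal K(\sigma^{-2})$. We then call $\mathbf s$ feasible.

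### A. Mutual Information Density

Let $p_{\mathbf s}$ be the average of (4) over $\boldsymbol\Sigma=\mathbf U\operatorname{diag}(\mathbf s)\mathbf U^H$, with $\mathbf U$ Haar unitary. The MID and its mean are

$$\imath_{\mathbf s}=\log\frac{p(\mathbf Y|\boldsymbol\Sigma)}{p_{\mathbf s}(\mathbf Y)},\qquad I(\mathbf s)=\mathbb E\,\imath_{\mathbf s}.\tag{6}$$

The law of $\imath_{\mathbf s}$ given $\boldsymbol\Sigma$ depends only on $\mathbf s$. We write $m=\min(N,n)$ and denote the nonzero eigenvalues of $\mathbf S=\mathbf Y\mathbf Y^H/N$ by $x_1\le\dots\le x_m$.

## III. MID Characterization

### A. Preliminary Results

For $z\in\mathbb C^+$, the equation

$$z=w+c\int\frac{sw}{w-s}\,\nu(ds)\tag{7}$$

has a unique solution $w=w_\nu(z)\in\mathbb C^+$. Moreover, $g_\nu(z)=1/w_\nu(z)$ equals $\int(z-x)^{-1}\mu_\nu(dx)$, where $\mu_\nu$ is the limiting spectral law of $\mathbf S$ when $\nu_{\mathbf s}\to\nu$ [15]. The function $w_\nu$ extends continuously to $\mathbb R$ (see [16] and Lemma 1), and

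$$\mu_\nu=(1-c)_+\delta_0+f_\nu(x)\,dx,\qquad f_\nu=\frac{\operatorname{Im}w_\nu}{\pi|w_\nu|^2}.$$

Define

$$T_\nu(w)=c\int\frac{s^2\,\nu(ds)}{|w-s|^2},\qquad U_\nu(z)=\int\log|z-x|\,f_\nu(x)\,dx,$$

$$\phi_\nu(x)=2\operatorname{Re}g_\nu(x)+\frac{c-1}{x}=2U_\nu'(x)+\frac{|c-1|}{x},\qquad x>0.\tag{8}$$

The function $\phi_\nu$ is the Ledoit–Péché shrinkage function for the inverse covariance [17]. With $\mathcal G(w,w')=\log\big|\frac{w-\overline{w'}}{w-w'}\big|$, let

$$\mathcal B_\nu(\psi_1,\psi_2)=\frac1{2\pi^2}\iint_{\{f_\nu>0\}^2}\psi_1(x)\psi_2(x')\,\mathcal G(w_\nu(x),w_\nu(x'))\,dx\,dx'.$$

**Theorem 1.** (Linear spectral statistics; complex case of [18, Theorem 1.1 and Eq. (1.17)]) *Let $\mathbf s\in[1,K]^n$ and $\nu_{\mathbf s}\to\nu$. For every real polynomial $\chi$, the variable $\operatorname{Tr}\chi(\mathbf S)-N\int\chi\,d\mu_{\nu_{\mathbf s}}$ converges in law to $\mathcal N(0,\mathcal B_\nu(\chi',\chi'))$.*

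### B. CLT for the MID

Let $\Psi(t)=t^2$ for $t\le1$ and $\Psi(t)=2t-1$ for $t>1$. Define

$$\mathcal I(\nu)=\frac2\pi\int_{\mathbb C^+}\frac{(\operatorname{Im}w)^2}{|w|^4}\Big[\int\Psi(T_{\delta_s}(w))\,\nu(ds)-\Psi(T_\nu(w))\Big]dA(w)+\mathcal R(\nu).\tag{9}$$

Here $\mathcal R=0$ for $c\le1$, while for $c>1$

$$\mathcal R(\nu)=(c-1)\Big[\min_{\tau>0}\int\log\frac{(1+s\tau)^c}{s\tau}\,\nu(ds)-\log\frac{c^c}{(c-1)^{c-1}}\Big].$$

Define also

$$V(\nu)=\mathcal B_\nu(\phi_\nu,\phi_\nu)-c.\tag{10}$$

**Theorem 2.** (CLT for the noncoherent MID) *Under Assumption A, for every fixed $K$,*

$$\sup_{\mathbf s\in[1,K]^n}\big|I(\mathbf s)-N^2\mathcal I(\nu_{\mathbf s})\big|=o(N).\tag{11}$$

*If $\mathbf s\in[1,K]^n$ and $\nu_{\mathbf s}\to\nu$, then*

$$\frac{\imath_{\mathbf s}-N^2\mathcal I(\nu_{\mathbf s})}{N}\xrightarrow{\ \mathcal D\ }\mathcal N(0,V(\nu)).\tag{12}$$

*The variance $V(\nu)$ is positive unless $\nu$ is a point mass.*

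*Proof:* See Appendix C. ∎

**Proposition 1.** (Properties of the mean) *The functional $\mathcal I$ is strictly concave. With $\mathcal H(\nu)=\int U_\nu f_\nu+|c-1|U_\nu(0)$, it satisfies*

$$\mathcal I(\nu)=\mathcal H(\nu)-\mathcal H(\delta_1)-c\int\log s\,d\nu.\tag{13}$$

*For measures on $[1,K]$, there are $C^1$ functions $F_\nu$, with $F_\nu'(s)$ jointly continuous in $(\nu,s)$, such that*

$$\mathcal I(\nu_1)-\mathcal I(\nu_0)=\int_0^1\!\!\int F_{(1-t)\nu_0+t\nu_1}\,d(\nu_1-\nu_0)\,dt.\tag{14}$$

*Proof:* See Appendix B. ∎

**Remark 1.** (Rayleigh-product channels) Let $\mathbf H=\mathbf Z\mathbf F$ with $L$ scatterers, as in [4]. Given the first hop $\mathbf F$, the channel has the form (4) with $\boldsymbol\Sigma=\mathbf I_n+\mathbf X^H\mathbf F^H\mathbf F\mathbf X/(L\sigma^2)$. Theorem 2 therefore also describes the conditional MID of isotropic inputs when $\mathbf F$ is known and $\mathbf Z$ is not, for any degree of rank deficiency.

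## IV. The Optimal Average Error Probability

### A. Performance Metrics

A code consists of codewords satisfying (3) and a decoder that observes only $\mathbf R$. Pilot-based schemes are special cases. Messages are equiprobable, and $G^*(\varepsilon)$ is the largest code size with average error probability at most $\varepsilon$.

**Proposition 2.** (Optimal spectrum) *The functional $\mathcal I$ has a unique maximizer $\nu_\star$ on $\mathcal K(\sigma^{-2})$, and $\nu_\star$ is not a point mass.*

*Proof:* See Appendix D. ∎

Put $C_\star=\mathcal I(\nu_\star)$ and $V_\star=V(\nu_\star)>0$. For a second-order rate $r\in\mathbb R$, let $\mathrm P_{\rm e}^{(n)}(r)$ be the infimum of the average error probability over codes with at least $\exp(N^2C_\star+Nr)$ codewords.

### B. FBL Analysis

**Theorem 3.** (Second-order coding rate without CSI) *Under Assumption A, for every $r\in\mathbb R$,*

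$$\lim_{n\to\infty}\mathrm P_{\rm e}^{(n)}(r)=\Phi\big(r/\sqrt{V_\star}\big).\tag{15}$$

*Equivalently, for every $\varepsilon\in(0,1)$,*

$$\log G^*(\varepsilon)=N^2C_\star+N\sqrt{V_\star}\,\Phi^{-1}(\varepsilon)+o(N).$$

*Proof:* See Appendix E. ∎

**Remark 2.** (Optimal codes) The proof attains (15) with codewords that share one set of singular values and have independent isotropic right singular vectors.

**Proposition 3.** (Ergodic capacity) *Under Assumption A and the average constraint $\mathbb E\operatorname{Tr}\mathbf X\mathbf X^H\le Mn$,*

$$\frac1n\sup I(\mathbf X;\mathbf R)=\frac NcC_\star+o(1).$$

*Proof:* See Appendix E. ∎

## V. Conclusion and Future Works

We determined the first two terms of the maximal coding rate of large Rayleigh MIMO channels without CSI. Both terms are obtained from one concave optimization over spectra. We have not quantified the $o(N)$ remainder or found $\nu_\star$ in closed form. The Rayleigh-product channel with both hops unknown also remains open, since its conditional output law is not Gaussian.

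## Appendix A. Mathematical Tools and Useful Results

In Appendices A–C, spectra are supported in $[1,K]$, and $C$ denotes constants that depend only on $c$ and $K$. We drop the subscript $\nu$ when no confusion can arise. A subscript $N$ refers to the measure $\nu_{\mathbf s}$. Put $\bar c=\min(1,c)$, $\alpha=(1-\sqrt c)^2$, and $\beta=K(1+\sqrt c)^2$.

As in [3], [4], [19], we use Gaussian integration by parts and the Poincaré inequality. We also use its fourth-moment version [20]:

$$\mathbb E|F-\mathbb EF|^p\le C\,\mathbb E\|\nabla_{\mathbf G}F\|_F^p,\qquad p=2,4.$$

The gradients of the $x_i$ with respect to $\mathbf Y$ are orthogonal, so a function of the eigenvalues satisfies

$$\|\nabla_{\mathbf G}F(\mathbf x)\|_F^2\le\frac CN\sum_ix_i|\partial_iF|^2.\tag{16}$$

All moments of $\|\mathbf S\|$ are bounded. Let $q_\nu$ be the quantile function on $(0,\bar c)$, so that $\int_0^{q_\nu(u)}f_\nu=u$. Since $\mathbf I\preceq\boldsymbol\Sigma\preceq K\mathbf I$,

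$$q_{\delta_1}\le q_\nu\le Kq_{\delta_1}.\tag{17}$$

Hence $f_\nu$ is supported in $[\alpha,\beta]$. The Marchenko–Pastur quantile $q_{\delta_1}(u)$ is of order $1$ if $c\ne1$ and of order $u^2$ if $c=1$.

**Lemma 1.**

*(a) We have $|w'(z)|\le C(1+(\operatorname{Im}z)^{-2/3})$. The function $w_\nu(z)$ is jointly continuous in $\nu$ and $z\in\mathbb C^+\cup\mathbb R$. On this set, (7) holds and $T(w(z))\le1$.*

*(b) We have $|w(z)|\ge|z|/(1+\sqrt c)$, and $|w(z)|^2\ge|z|$ if $c=1$. In particular, $f(x)\le Cx^{-1/2}$.*

*(c) For every $w_0\in\mathbb C^+$,*

$$\frac1{2\pi}\int\mathcal G(w(x),w_0)\,dx=\operatorname{Im}w_0\cdot\min(1,T(w_0)).\tag{18}$$

*Proof:* (a) The argument follows Biane's treatment of semicircular convolution [21]. Write $v=\operatorname{Im}w$. Equation (7) reads $z=w+c\int s\,d\nu+c\int s^2(w-s)^{-1}d\nu$. Thus $\operatorname{Im}z=v(1-T)$, which gives $T<1$ and $|w-z|\le C$. By Cauchy–Schwarz,

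$$\operatorname{Re}\frac{dz}{dw}=1-T+2cv^2\int\frac{s^2\,d\nu}{|w-s|^4}\ge1-T+\frac{2v^2T^2}{cK^2}\ge\frac{\min(1,v^2)}C.$$

Therefore $|v(z)-v(z')|\le C(|z-z'|+|z-z'|^{1/3})$. The gradient estimate for harmonic functions gives the bound on $w'$, and hence equicontinuity up to the boundary. Uniqueness in (7) gives continuity in $\nu$. Fatou's lemma gives $T\le1$ on $\mathbb R$. The bound on $T$ makes $(w-s)^{-1}$ uniformly integrable, so (7) persists there.

(b) Apply $|c\int s(w-s)^{-1}d\nu|\le\sqrt{cT}$ in (7). If $c=1$, use instead $z=w^2\int(w-s)^{-1}d\nu$.

(c) The function $b(z)=(w(z)-w_0)/(w(z)-\overline{w_0})$ is bounded, analytic, and continuous up to the boundary, with $b(\infty)=1$. Let $z_0$ be the right side of (7) at $w_0$. The only possible zero of $b$ is $z_0$, and it is a simple zero if $z_0\in\mathbb C^+$. If $b$ vanishes at a real $z_0$, then $|z-z_0|=O(|b(z)|)$ nearby. Hence $b$ has no singular inner factor.

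Apply the Poisson–Jensen formula to $-\log|b(\jmath y)|$ and compare the coefficients of $1/y$ as $y\to\infty$. This gives

$$2\operatorname{Im}w_0=2(\operatorname{Im}z_0)_++\frac1\pi\int\mathcal G(w(x),w_0)\,dx.$$

Since $\operatorname{Im}z_0=(1-T(w_0))\operatorname{Im}w_0$, this is (18). ∎

**Lemma 2.** *Uniformly in $\mathbf s\in[1,K]^n$ and $a\ge0$,*

$$\mathbb E\sum_i(x_i-a)_+=N\int(x-a)_+f_N(x)\,dx+o(1).$$

*Consequently, $\mathbb E\sum_i\psi(x_i)=N\int\psi f_N+o(1)$ uniformly over functions $\psi$ whose derivative has total variation at most $C$ on $(0,\infty)$.*

*Proof:* Let $\bar\mu$ be the mean spectral law of $\mathbf S$, and let $\bar g$ be its Cauchy transform. The laws $\bar\mu$ and $\mu_N$ have equal means. The second assertion therefore follows from the first by integrating against $d\psi'(a)$.

For $a\le\alpha$ the error equals $\mathbb E\sum_i(a-x_i)_+$, and for $a\ge\beta$ it equals $\mathbb E\sum_i(x_i-a)_+$. By monotonicity it suffices to treat $a\in[\alpha,\beta]$. Passing to subsequences, assume $\nu_{\mathbf s}\to\nu$ and $a\to a_\infty$. Since $\int_0^\infty t^2(t^2+y^2)^{-1}dy=\pi|t|/2$, the error is

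$$\frac N\pi\int_0^\infty y\operatorname{Im}(\bar g-g_N)(z)\,dy,\qquad z=a+\jmath y.\tag{19}$$

*An approximate equation.* Take $\boldsymbol\Sigma$ diagonal, and put

$$\hat g=\tfrac1N\operatorname{Tr}(z-\mathbf S)^{-1},\qquad \mathbf Q=(z-\mathbf Y^H\mathbf Y/N)^{-1},\qquad k_j=zQ_{jj}-1.$$

Then $z\hat g=1+\frac1N\sum_jk_j$, and integration by parts gives $\mathbb Ek_j=s_j\bar g+s_j\mathbb E[\hat gk_j]$. Hence $1/\bar g$ solves (7) for $\nu_{\mathbf s}$ with $z$ replaced by $z-e$, where

$$\bar ge=\mathbb E\Big[(\hat g-\bar g)\frac1N\sum_jb_jk_j\Big],\qquad b_j=\frac{s_j}{1-s_j\bar g}.$$

Let $\Gamma_l=\int x^l|z-x|^{-2}d\bar\mu$ for $l=0,1$. Then $|b_j|\le1/|\operatorname{Im}\bar g|=1/(y\Gamma_0)$. The Poincaré inequality and the bound $\|\mathbf Y\mathbf Q\operatorname{diag}(\mathbf b)\mathbf Q\|_F\le y^{-1}\max_j|b_j|\,\|\mathbf Y\mathbf Q\|_F$ give

$$\operatorname{Var}\hat g\le\frac{C\Gamma_1}{N^2y^2},\qquad \operatorname{Var}\Big(\frac1N\sum_jb_jk_j\Big)\le\frac{C|z|^2\Gamma_1}{N^2y^4\Gamma_0^2}.$$

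Thus $|\bar ge|\le C|z|\Gamma_1/(N^2y^3\Gamma_0)$. We have $\Gamma_1\le\min(|z|\Gamma_0+\sqrt{\Gamma_0},\,Cy^{-2})$, and Jensen's inequality gives $\Gamma_0\ge C^{-1}(1+y)^{-2}$. Hence $\Gamma_1\le C\Gamma_0$.

Once $|\bar ge|\le1/2$, the identity $1=z\bar g-c\int\frac{s\bar g}{1-s\bar g}d\nu_{\mathbf s}-\bar ge$ forces $|\bar g|\ge C^{-1}(1+y)^{-1}$. So, whenever $|z|/(N^2y^3)$ is small enough,

$$|e|\le\frac{C(1+y)|z|}{N^2y^3}\cdot\frac{\Gamma_1}{\Gamma_0}.\tag{20}$$

If $|e|\le y/2$, uniqueness in (7) gives $\bar g(z)=g_N(z-e)$.

*Case 1: $a_\infty>0$.* For a large constant $A$ and $y\ge A/\sqrt N$, we have $|e|\le y/2$. On the segment from $z$ to $z-e$, the derivative $|g_N'|$ is at most $Cy^{-2/3}$ for $y\le1$, by Lemma 1, and at most $Cy^{-2}$ for $y\ge1$. This range of $y$ contributes $O(N^{-1/6})$ to (19).

The functions $\zeta\mapsto\bar g(a+\zeta/\sqrt N)$ map $\mathbb C^+$ into the lower half-plane, so they form a normal family. On the ray $\zeta=\jmath t$, $t\ge A$, they converge to the constant $g_\nu(a_\infty)$. They therefore converge to it on all of $\mathbb C^+$. The same holds for $g_N$.

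The rest of (19) is $\frac1\pi\int_0^At\operatorname{Im}(\bar g-g_N)(a+\jmath t/\sqrt N)\,dt$. It tends to zero by bounded convergence, because $y|\operatorname{Im}g(a+\jmath y)|$ is nondecreasing in $y$ for every Cauchy transform $g$.

*Case 2: $a_\infty=0$.* Here $c=1$. By (17), for $y\le y_1$ and large $N$ we have $\Gamma_0\ge C^{-1}y_1^{-3/2}$. Since $\Gamma_1/\Gamma_0\le|z|+\Gamma_0^{-1/2}$, for any $\delta>0$ we can choose $y_1$ so that the right side of (20) is at most $\delta|z|/(N^2y^3)$ for $y\le y_1$. The range $y\ge y_1$ contributes $O(1/N)$.

Let $z_0=a+\jmath y_0$ solve $N^2y_0^4=2\delta|z_0|$. On $[y_0,y_1]$, the bound (20) applies and $|e|\le y/2$. Lemma 1(b) gives $|g_N'|\le C|z|^{-1/2}/y$ on the segment from $z$ to $z-e$. This range contributes at most $C\delta|z_0|^{1/2}/(Ny_0^2)\le C\sqrt\delta$. By the monotonicity used in Case 1, the range $[0,y_0]$ contributes at most $CNy_0^2|z_0|^{-1/2}\le C\sqrt\delta$. Now let $\delta\downarrow0$. ∎

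## Appendix B. Proof of Proposition 1

Let $\widetilde{\mathcal I}$ be the right side of (13). It is continuous by Lemma 1 and dominated convergence. Put $\Delta=\nu_1-\nu_0$ and $\nu_t=\nu_0+t\Delta$.

*The first variation.* We have

$$\int\log|z-x|\,d\mu_\nu=\operatorname{Re}\Big[\frac zw-1+\log w+c\int\log\Big(1-\frac sw\Big)d\nu\Big]_{w=w_\nu(z)}.\tag{21}$$

Indeed, the bracket is stationary in $w$ by (7), so its $z$-derivative is $1/w$, and both sides agree at infinity. Stationarity also gives

$$\partial_tU_{\nu_t}(z)=c\int\log|w_{\nu_t}(z)-s|\,\Delta(ds).\tag{22}$$

For $0<t<1$, we have $|\Delta|\le\nu_t/\min(t,1-t)$. Together with $T_{\nu_t}\le1$, this makes the right side of (22) jointly continuous up to the real axis. So (22) holds for real $z$ as well.

For $\mathcal E(t)=\int U_{\nu_t}f_{\nu_t}$, symmetry gives $\mathcal E(t')-\mathcal E(t)=\int(U_{\nu_{t'}}-U_{\nu_t})(f_{\nu_{t'}}+f_{\nu_t})$. Hence (14) holds for $\widetilde{\mathcal I}$, with

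$$F_\nu(s)=2c\int\log|w_\nu(x)-s|\,f_\nu(x)\,dx+c|c-1|\log|w_\nu(0)-s|-c\log s.$$

Here $w_\nu(0)=0$ for $c\le1$, and $w_\nu(0)<0$ for $c>1$. The $s$-derivative of the integrand is bounded by

$$\frac{\operatorname{Im}w}{\pi|w|^2|w-s|}\le\frac2{\pi s|w|}\le Cx^{-1/2},\qquad x\in[\alpha,\beta].$$

It is continuous at $(\nu,s)$ unless $w_\nu(x)=s$, which by (7) occurs for at most one $x$. Dominated convergence proves the joint continuity of $F_\nu'(s)$.

*The area formula.* Define

$$h(w)=\frac{c\operatorname{Im}w}{|w|^2}\int\log|1-w/s|\,\Delta(ds).$$

In the coordinate $\zeta=1/\overline w$, this is $c\operatorname{Im}\zeta\int\log|\zeta-1/s|\,\Delta(ds)$. Differentiating in that coordinate gives

$$\nabla^2h=\frac{2\operatorname{Im}w}{|w|^4}\,T_\Delta(w),\qquad T_\Delta=T_{\nu_1}-T_{\nu_0}.$$

This Laplacian is $O(1/\operatorname{Im}w)$ near $[1,K]$, $O(\operatorname{Im}w/|w|^3)$ near $0$, and $O(|w|^{-5})$ at infinity. Its Green potential is therefore bounded and vanishes at all boundary points other than $0$. The same is true of $h$. By the maximum principle, $h(w')=-\frac1{2\pi}\int\mathcal G(w',w)\nabla^2h(w)\,dA(w)$. Using (22), and then (18), we obtain

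$$\mathcal E'(t)-2c\bar c\int\log s\,d\Delta=\frac2\pi\int h(w_{\nu_t}(x))\,dx=-\frac2\pi\int_{\mathbb C^+}\frac{(\operatorname{Im}w)^2}{|w|^4}\Psi'(T_{\nu_t})\,T_\Delta\,dA.$$

So $\int U_\nu f_\nu$ differs from the area integral in (9) by an affine function of $\nu$.

For $c<1$, the term $U_\nu(0)$ is affine by (22). For $c>1$, put $w(0)=-1/\tau$ in (21). Convexity in $\log\tau$ gives

$$U_\nu(0)=\min_{\tau>0}\Big[c\int\log(1+s\tau)\,d\nu-\log\tau-1\Big].$$

Thus $\widetilde{\mathcal I}-\mathcal I$ is continuous and affine. Scaling gives $\mathcal H(\delta_s)=\mathcal H(\delta_1)+c\log s$, so both functionals vanish on point masses. This proves (13) and (14).

*Concavity.* The map $\nu\mapsto T_\nu$ is linear, $\Psi$ is convex, and $\mathcal R$ is a minimum of affine functions. Hence $\mathcal I$ is concave. For large $|w|$ we have $\Psi(T_\nu)=T_\nu^2$. The values of $T_\nu$ there determine the Cauchy transform of $s^2\nu(ds)$, and hence $\nu$. The concavity is therefore strict. ∎

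## Appendix C. Proof of Theorem 2

By compactness, we may assume $\nu_{\mathbf s}\to\nu$ throughout.

**Proof idea:** The logarithm of the output density is convex in the eigenvalues, so its gradient is a monotone sequence. Step 1 identifies the limit of this sequence, and Step 2 deduces the CLT. Step 3 controls partial sums of eigenvalues. Steps 4 and 5 bound the mean by comparison with two exactly solvable eigenvalue laws.

Write $\log p_{\mathbf s}(\mathbf Y)=\ell(\mathbf x)$. Up to a constant,

$$\ell(\mathbf x)=\log\mathbb E_{\mathbf U}\exp\Big(-N\sum_{i\le m}x_i\,[\mathbf U\operatorname{diag}(\mathbf s)^{-1}\mathbf U^H]_{ii}\Big).$$

This function is symmetric and convex. Hence $\theta_i=-N^{-1}\partial_i\ell(\mathbf x)$ satisfies $1\ge\theta_1\ge\dots\ge\theta_m\ge0$. The ordered eigenvalues have density

$$\exp\big(\kappa_N+\ell(\mathbf x)+J(\mathbf x)\big),\qquad J(\mathbf x)=\sum_{i\ne j}\log|x_i-x_j|+|n-N|\sum_i\log x_i,\tag{23}$$

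where $\kappa_N$ depends only on $N$ and $n$.

### Step 1: The gradient of the log-density

Let $\psi\in C_c^\infty(0,\infty)$. Integration by parts in the symmetrized density (23) gives

$$N\,\mathbb E\sum_i\theta_i\psi(x_i)=\mathbb E\sum_{i,j}\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}+|n-N|\,\mathbb E\sum_i\frac{\psi(x_i)}{x_i},$$

where the diagonal terms are $\psi'(x_i)$. By (8), the mean of $\frac1N\sum_i\theta_i\psi(x_i)$ tends to $\int\psi\phi f$.

When $\mathbf U$ is Haar distributed, Bayes' rule gives

$$\frac1N\sum_i\theta_i\psi(x_i)=\mathbb E\Big[\frac1N\operatorname{Tr}\boldsymbol\Sigma^{-1}\psi(\mathbf Y^H\mathbf Y/N)\,\Big|\,\mathbf Y\Big].$$

The law of the normalized trace does not depend on $\mathbf U$, and its variance is $O(N^{-2})$ by the Poincaré inequality. So the convergence also holds in probability.

Put $\vartheta_N(u)=\theta_{\lceil Nu\rceil}$. Since $x_{\lceil Nu\rceil}\to q(u)$ in probability for almost every $u$, we get $\int(\vartheta_N-\phi\circ q)(\psi\circ q)\,du\to0$ in probability. Monotone functions with values in $[0,1]$ form a compact subset of $L^2$. As $q$ is strictly increasing, countably many test functions $\psi$ identify every limit point. Therefore

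$$\mathbb E\int_0^{\bar c}|\vartheta_N-\phi\circ q|^2\,du\to0.\tag{24}$$

In particular, $\phi$ is nonincreasing on the support of $f$, with values in $[0,1]$. It is continuous on $(0,\infty)$, and by (8) it decreases on each gap of the support. Hence $U'$ has total variation at most $C$ on the convex hull of the support. Outside the hull, $|U'|$ decreases away from the edges. Every measure on $[1,K]$ is a limit of spectra, so

$$\text{the total variation of }U_\nu'\text{ on }(0,\infty)\text{ is at most }C\text{ for every }\nu.\tag{25}$$

### Step 2: Fluctuations

By (4), $\imath_{\mathbf s}=-\|\mathbf G\|_F^2-\ell(\mathbf x)+\text{const}$. For a polynomial $\chi$, (16) and (24) give

$$\limsup\operatorname{Var}\big(N^{-1}\ell(\mathbf x)+\operatorname{Tr}\chi(\mathbf S)\big)\le C\int(\phi-\chi')^2f.\tag{26}$$

Let $R=\|\mathbf G\|_F^2/(Nn)$. It is independent of $\mathbf S/R$, and $N(R-1)$ converges in law to $\mathcal N(0,1/c)$. With $a(\psi)=\int x\psi f$, Taylor expansion gives

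$$\operatorname{Tr}\chi(\mathbf S)=\operatorname{Tr}\chi(\mathbf S/R)+a(\chi')N(R-1)+o_{\mathbb P}(1).$$

The variance of $\operatorname{Tr}\chi(\mathbf S)$ is bounded, so Theorem 1 also holds with centering at the mean. Dividing characteristic functions shows that $\operatorname{Tr}\chi(\mathbf S/R)-\mathbb E\operatorname{Tr}\chi(\mathbf S)$ is asymptotically centered Gaussian with variance $\mathcal Q(\chi',\chi')$, where

$$\mathcal Q(\psi_1,\psi_2)=\mathcal B(\psi_1,\psi_2)-a(\psi_1)a(\psi_2)/c.$$

The kernel of $\mathcal B$ is integrable by (18). Thus $\mathcal Q$ is continuous in the uniform norm, and it is positive semidefinite.

It follows that $\operatorname{Tr}\chi(\mathbf S)-\|\mathbf G\|_F^2/N$, centered at its mean, is asymptotically Gaussian with variance $\mathcal Q(\chi',\chi')+(a(\chi')-c)^2/c$. By (8), $a(\phi)=\bar c^2+|c-1|\bar c=c$. Let $\chi'\to\phi$ uniformly on the support of $f$ and use (26). This proves that $(\imath_{\mathbf s}-I(\mathbf s))/N$ is asymptotically Gaussian with variance $\mathcal Q(\phi,\phi)=V(\nu)$.

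For positivity, fix $x$ with $f(x)>0$ and put $A_k=c\int s^k|w(x)-s|^{-2}d\nu$. Equation (7) gives $A_2=1$ and $x=|w|^2A_1$. Also $c=|w|^2A_0-2A_1\operatorname{Re}w+A_2$, so $\phi=A_0/A_1$. By (18),

$$\mathcal Q(\phi,1)=\int(\phi|w|^2-x)f=\int x\Big(\frac{A_0A_2}{A_1^2}-1\Big)f.$$

By Cauchy–Schwarz this is positive unless $\nu$ is a point mass. Since $\mathcal Q$ is positive semidefinite, $\mathcal Q(\phi,1)>0$ implies $V(\nu)>0$.

It remains to prove (11). We will show that

$$-\mathbb E\,\ell(\mathbf x)=\kappa_N+m\log2\pi+N^2\mathcal H(\nu_{\mathbf s})+o(N).\tag{27}$$

Since $I(\mathbf s)=-\mathbb E\,\ell-Nn\log(\pi e)-N\sum_j\log s_j$ vanishes at $\mathbf s=(1,\dots,1)$, equations (27) and (13) imply (11).

### Step 3: Partial sums of eigenvalues

On $[0,\bar c]$, define

$$\Xi(u)=N\int_0^ux_{\lceil Nv\rceil}\,dv,\qquad \Xi^\circ(u)=N\int_0^uq_N(v)\,dv,\qquad Z=\Xi-\mathbb E\,\Xi.$$

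With $\bar x_i=\mathbb Ex_i$, we claim that

$$\|\mathbb E\,\Xi-\Xi^\circ\|_\infty\to0,\qquad \mathbb E\sum_i\theta_i(x_i-\bar x_i)\to0.\tag{28}$$

By (16), $\mathbb E|Z(u)-Z(u')|^4\le C|u-u'|^2$. Kolmogorov's criterion shows that the $\frac15$-Hölder constant $[Z]$ has a bounded fourth moment.

Consider the Legendre transform $\Xi^*(a)=\max_u(Nau-\Xi(u))=\sum_i(a-x_i)_+$. The maximum is attained at $u_a=\#\{i:x_i<a\}/N$, which converges in probability to $u_a^0=\int_0^af$, uniformly in $a$. Since $\mathbb EZ(u_a^0)=0$,

$$0\le\mathbb E[\Xi^*(a)]-(\mathbb E\,\Xi)^*(a)\le\mathbb E[Z(u_a^0)-Z(u_a)]\to0$$

uniformly in $a$. Lemma 2 gives $\mathbb E[\Xi^*]-(\Xi^\circ)^*\to0$ uniformly. The Legendre transform preserves uniform distances between convex functions, so the first claim follows.

The second expression in (28) equals $\mathbb E\int h\,dZ$, where $h=\vartheta_N-\phi\circ q$ has total variation at most $2$. Compare $Z$ with its linear interpolation on $k$ equal intervals and integrate the difference by parts. This gives

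$$\Big|\int h\,dZ\Big|\le C[Z]\big(k^{-1/5}+k\|h\|_{L^1}\big).$$

Apply (24), and then let $k\to\infty$.

### Step 4: The upper bound in (27)

For $z_1,\dots,z_m\in\mathbb C^+$, the function

$$(2\pi)^{-m}\prod_{i\ne j}|x_i-x_j|\;\frac{\prod_{j,k}|z_j-\overline{z_k}|}{\prod_{i,j}|x_i-z_j|^2}$$

is a probability density on ordered points of $\mathbb R^m$. This follows from the Cauchy determinant, Andréief's identity, and $\int\frac{dx}{(x-z_j)(x-\overline{z_k})}=\frac{2\pi\jmath}{z_j-\overline{z_k}}$. The relative entropy of (23) with respect to this density is nonnegative, so

$$\begin{aligned}-\mathbb E\,\ell\le{}&\kappa_N+m\log2\pi+|n-N|\,\mathbb E\sum_i\log x_i\\&+2\,\mathbb E\sum_{i,j}\log|x_i-z_j|-\sum_{j,k}\log|z_j-\overline{z_k}|.\end{aligned}\tag{29}$$

If $c\ne1$, bound $\log x$ on $(0,\alpha)$ by its tangent at $\alpha$. Lemma 2 then gives $\mathbb E\sum_i\log x_i\le NU_N(0)+o(1)$.

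Fix $A>0$ and put $t=A/N$. Take $z_j=\gamma_je^{\jmath t}$, where $\gamma_j=q_N(u_j)$ and the $u_j$ are independent and uniform on $((j-1)/N,j/N)$. Let $\gamma_j'$ be an independent copy of $\gamma_j$, and put $d_j=\frac12|\log(\gamma_j/\gamma_j')|$. Then $|\gamma_je^{2\jmath t}-\gamma_j'|^2=4\gamma_j\gamma_j'(\sin^2t+\sinh^2d_j)$. Averaged over the $u_j$, the second line of (29) equals

$$2N\,\mathbb E\sum_iU_N(x_ie^{\jmath t})-N^2\int U_N(xe^{2\jmath t})f_N(x)\,dx+D,\tag{30}$$

where the terms $j=k$ produce

$$D=\frac12\sum_j\mathbb E\log\Big(1+\frac{\sinh^2d_j}{\sin^2t}\Big)\le\sum_j\mathbb E\Big[d_j+\sqrt{d_j/\sin t}\Big].$$

By (17), $\mathbb Ed_1\le C$, and $\sum d_j\le C$ over each range $2^l<j\le2^{l+1}$. Cauchy–Schwarz on these ranges gives $D\le C\log N+CN/\sqrt A$.

The angular derivative of $U_N$ is $-\operatorname{Im}(zg_N(z))$. By Lemma 1, it is equicontinuous away from $0$ and tends uniformly to zero at $0$ and at infinity. Hence, uniformly in $x>0$,

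$$U_N(xe^{\jmath t})=U_N(x)+\pi t\,xf_N(x)+o(t).$$

The functions $xf_N(x)$ converge uniformly to a bounded continuous function. The terms linear in $t$ therefore cancel in (30), up to $o(N)$. By (25) and Lemma 2, $\mathbb E\sum_iU_N(x_i)=N\int U_Nf_N+o(1)$. So (30) equals $N^2\int U_Nf_N+D+o(N)$. Letting $A\to\infty$ after $N\to\infty$ proves the upper bound.

### Step 5: The lower bound in (27)

We transport circular ensembles by the quantile map. Changes of variables between log-gases are used in [22]. Here we apply them on short blocks, which prevents eigenvalues from moving across spectral gaps.

*The blocks.* Divide $\{1,\dots,m\}$ into consecutive blocks of length $\lfloor N^{1/4}\rfloor$, the last one possibly shorter. Split into singletons every block on which $\bar x_i$ varies by more than $N^{-1/2}$. Since $\bar x_m\le C$, only $O(N^{3/4})$ indices are affected.

For a block $b=\{l+1,\dots,l+k\}$, put $k_b=k$ and $q_b(\tau)=q_N((l+k\tau)/N)$ for $0<\tau<1$. For $i\in b$, put $\hat x_i=\int_0^1q_b$. The partial sums of $\hat{\mathbf x}$ are the linear interpolation of $\Xi^\circ$ between block endpoints. By (28),

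$$\max_j\Big|\sum_{i\le j}(\bar x_i-\hat x_i)\Big|\le o(1)+N^{-1/4}.$$

Summation by parts and the second part of (28) give $\mathbb E\sum_i\theta_i(x_i-\hat x_i)=o(1)$. By convexity, $\ell(\hat{\mathbf x})\ge\ell(\mathbf x)+N\sum_i\theta_i(x_i-\hat x_i)$. Hence

$$\mathbb E\,\ell(\mathbf x)\le\ell(\hat{\mathbf x})+o(N).\tag{31}$$

*The comparison law.* Independently for each block of size $k$, draw $k$ points in $(0,1)$ from the circular unitary ensemble. Its ordered density is $\prod_{i\ne j}|2\sin\pi(\tau_i-\tau_j)|$. Its one-point intensity is $k$, and its two-point intensity is $k^2-k\mathcal F_k(\tau-\tau')$, where $\mathcal F_k(\tau)=\frac{\sin^2\pi k\tau}{k\sin^2\pi\tau}$ is the Fejér kernel. Apply $q_b$ to these points and call the resulting vector $\mathbf y$.

After a random permutation within each block, $\mathbf y$ has mean $\hat{\mathbf x}$. Thus $\mathbb E\,\ell(\mathbf y)\ge\ell(\hat{\mathbf x})$. Let $P$ be the ordered density of $\mathbf y$. Its relative entropy with respect to (23) is nonnegative. With (31), this gives

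$$-\mathbb E\,\ell(\mathbf x)\ge\kappa_N+\mathbb E[J(\mathbf y)-\log P(\mathbf y)]-o(N).\tag{32}$$

Using the two intensities and $\int_0^1\log|2\sin\pi\tau|\,d\tau=0$, the expectation on the right is exactly

$$N^2\mathcal H(\nu_{\mathbf s})-N\int f_N\log f_N-\sum_bk_b\iint\mathcal F_{k_b}(\tau-\tau')\log\frac{N|q_b(\tau)-q_b(\tau')|}{k_b|2\sin\pi(\tau-\tau')|}\,d\tau\,d\tau'.\tag{33}$$

Let $\mathcal J_b$ be the interval spanned by $q_b$. By monotonicity,

$$\int_0^{1-h}(q_b(\tau+h)-q_b(\tau))\,d\tau\le\min(h,1-h)\,|\mathcal J_b|.$$

Apply Jensen's inequality to the difference quotient of $q_b$. For a block of size $k$, the double integral in (33) is then at most $\log\frac{N|\mathcal J_b|}{2\pi k}+\epsilon_k$, where

$$\epsilon_k=2\int_0^1(1-h)\mathcal F_k(h)\log\frac{\pi h}{\sin\pi h}\,dh+\log\Big(2\int_0^1\mathcal F_k(h)\frac{\min(h,1-h)}h\,dh\Big).$$

The measure $\mathcal F_k(h)\,dh$ tends to $\frac12(\delta_0+\delta_1)$, so $\epsilon_k\to0$. Hence $\sum_bk_b\epsilon_{k_b}=o(N)$.

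Let $\hat f_N$ equal $k_b/(N|\mathcal J_b|)$ on each $\mathcal J_b$, and zero elsewhere. On $\mathcal J_b$ this is the average of $f_N$. Then (33) is at least

$$N^2\mathcal H(\nu_{\mathbf s})+m\log2\pi+N\int\big(\hat f_N\log\hat f_N-f_N\log f_N\big)-o(N).$$

We have $f_N\to f$ locally uniformly on $(0,\infty)$, and the masses $k_b/N$ tend to zero. Hence $\hat f_N\to f$ pointwise. Both $f_N$ and $\hat f_N$ are bounded by $Cx^{-1/2}$ on $[0,\beta]$, so the last integral tends to zero. With (32), this proves (27) and completes the proof. ∎

## Appendix D. Proof of Proposition 2

Let $\mathbf s^K$ be obtained from $\mathbf s$ by replacing each entry larger than $K$ by $1$. Define $\nu^K$ in the same way.

**Lemma 3.** *There is a constant $C_0$, depending only on $c$, such that for all $K\ge1$ and $\mathbf s\in[1,\infty)^n$,*

$$I(\mathbf s)\le I(\mathbf s^K)+C_0N^2\int_{s>K}\sqrt s\,d\nu_{\mathbf s},\qquad \operatorname{Var}\imath_{\mathbf s}\le C_0N^2\max_js_j.$$

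*Proof:* Write $\mathbf Y=\mathbf G\operatorname{diag}(\mathbf s)^{1/2}\mathbf U^H$ with Haar $\mathbf U$, and let

$$\mathbf D=-\partial\log p_{\mathbf s}/\partial\overline{\mathbf Y}=\mathbb E[\mathbf Y\boldsymbol\Sigma^{-1}|\mathbf Y].$$

Since $\|\mathbf Y\boldsymbol\Sigma^{-1}\|\le\|\mathbf G\|$, we have $\mathbb E\|\mathbf D\|^2=O(N)$ uniformly in $\mathbf s$.

The derivative of the differential entropy of $\mathbf Y$ in $s_j$ is $2\operatorname{Re}\mathbb E\operatorname{Tr}(\mathbf D^H\partial_{s_j}\mathbf Y)$. The matrix $\partial_{s_j}\mathbf Y$ has rank one and mean squared norm $N/(4s_j)$, so this derivative is $O(N/\sqrt{s_j})$. The conditional entropy given $\boldsymbol\Sigma$ increases with $s_j$. Integration proves the first bound.

The gradient of $\log p_{\mathbf s}$ in $\mathbf G$ has squared norm $O(N\|\mathbf D\|^2\max_js_j)$. The Poincaré inequality proves the second bound. ∎

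Apply Lemma 3 to the quantiles of a compactly supported $\nu$, and use (11). This gives

$$\mathcal I(\nu)\le\mathcal I(\nu^K)+C_0\int_{s>K}\sqrt s\,d\nu.\tag{34}$$

Let $\mathsf C(P)=\sup_{\mathcal K(P)}\mathcal I$. This function is finite by (34) with $K=1$. It is nondecreasing, and it is concave by Proposition 1.

It is also unbounded. To see this, take $\nu=(1-p)\delta_1+p\delta_s$ with $p=\min(1/2,1/\rho)$. Both $\mathcal R$ and the bracket in (9) are nonnegative. For a large fixed $A$, the bracket is close to $p\Psi(c)-\Psi(pc)>0$ on $A\le|w|\le s/A$. Hence $\mathcal I(\nu)\to\infty$ as $s\to\infty$.

Write $C_\star=\mathsf C(\sigma^{-2})$. The three properties give $\lambda>0$ such that

$$\mathsf C(P)\le C_\star+\lambda(P-\sigma^{-2})\qquad\text{for all }P\ge0.\tag{35}$$

Fix $K\ge2$ with $C_0/\sqrt K\le\lambda/4$. For $\nu\in\mathcal K(\sigma^{-2})$, define the deficit $\mathsf d(\nu)=C_\star-\mathcal I(\nu^K)$. Truncation saves power at least $\frac12\int_{s>K}s\,d\nu$. So (35) and (34) give

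$$\mathsf d(\nu)\ge\frac\lambda2\int_{s>K}s\,d\nu,\qquad \mathcal I(\nu)\le C_\star-\frac{\mathsf d(\nu)}2.\tag{36}$$

In the same way, Lemma 3 and (11) give, uniformly over feasible $\mathbf s$,

$$I(\mathbf s)\le N^2\big(C_\star-\mathsf d(\nu_{\mathbf s})/2\big)+o(N).\tag{37}$$

By (36), truncating a maximizing sequence yields another maximizing sequence. The feasible measures on $[1,K]$ form a compact set on which $\mathcal I$ is continuous, so a maximizer exists. It is unique by strict concavity, and (36) shows that it is supported in $[1,K]$. Finally, (35) at $P=0$ gives $C_\star>0$, whereas $\mathcal I$ vanishes on point masses. ∎

## Appendix E. Proof of Theorem 3 and Proposition 3

*Achievability.* We first construct a feasible bounded $\mathbf s$ with

$$\nu_{\mathbf s}\to\nu_\star,\qquad \mathcal I(\nu_{\mathbf s})=C_\star+o(1/N).\tag{38}$$

Let $\xi$ be uniform on $(0,1)$, and let $\tilde s_j$ be the $(j-\xi)/n$-quantile of $\nu_\star$. At least $n-M$ of these numbers equal $1$. Their empirical law $\tilde\nu$ has mean $\nu_\star$ and is within Wasserstein-1 distance $K/n$ of $\nu_\star$. Put

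$$s_j=1+(1+\tau)(\tilde s_j-1),\qquad 1+\tau=\frac{\int(s-1)\,d\nu_\star}{\int(s-1)\,d\tilde\nu}.$$

Then $\mathbf s$ is feasible, $\tau=O(1/N)$, and $\mathbb E\tau=O(N^{-2})$. By (14), uniformly in $\xi$,

$$\mathcal I(\nu_{\mathbf s})-C_\star=\int F_{\nu_\star}\,d(\tilde\nu-\nu_\star)+\tau\int(s-1)F_{\nu_\star}'\,d\nu_\star+o(1/N).$$

The left side is nonpositive, and the right side has mean $o(1/N)$. Some choice of $\xi$ therefore gives (38).

Draw codewords independently with this spectrum and Haar right singular vectors. All of them satisfy (3). By Shannon's random coding bound [1], some code of size $G$ has error probability at most

$$\mathbb P\big(\imath_{\mathbf s}\le\log G+\sqrt N\big)+e^{-\sqrt N}.$$

For $G=\lceil\exp(N^2C_\star+Nr)\rceil$, this tends to $\Phi(r/\sqrt{V_\star})$ by (12) and (38).

*Converse.* Round each $\log s_j$ down to a multiple of $N^{-2/3}$, and call the sorted result $\hat{\mathbf s}$. Feasible spectra satisfy $s_j\le1+n/\sigma^2$. They therefore produce at most $(n+1)^{O(N^{2/3}\log N)}=e^{o(N)}$ vectors $\hat{\mathbf s}$. Let $Q$ be the uniform mixture of the corresponding densities $p_{\hat{\mathbf s}}$. By data processing,

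$$D(p_{\mathbf s}\|p_{\hat{\mathbf s}})\le N\sum_j\Big(\frac{s_j}{\hat s_j}-1-\log\frac{s_j}{\hat s_j}\Big)=O(N^{2/3}),\tag{39}$$

where $\mathbf s$ is also sorted.

The ratio $p_{\mathbf s}/p_{\hat{\mathbf s}}$ depends only on $\mathbf x$, so it has the same law under $p(\cdot|\boldsymbol\Sigma)$ as under $p_{\mathbf s}$. The positive part of its logarithm has mean at most $D(p_{\mathbf s}\|p_{\hat{\mathbf s}})+1$. Thus, uniformly over codewords,

$$\log\frac{p(\mathbf Y|\boldsymbol\Sigma)}{Q(\mathbf Y)}\le\imath_{\mathbf s}+o_{\mathbb P}(N).$$

By the information spectrum converse [1], [2], a code of size $G$ has success probability at most

$$\sup_{\boldsymbol\Sigma}\mathbb P\Big(\log\frac{p(\mathbf Y|\boldsymbol\Sigma)}{Q(\mathbf Y)}>\log G-\sqrt N\Big)+e^{-\sqrt N},$$

where the supremum is over its codewords. It therefore suffices to prove, for every $r$ and every sequence of feasible $\mathbf s$, that

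$$\limsup\mathbb P\big(\imath_{\mathbf s}\ge N^2C_\star+Nr\big)\le1-\Phi\big(r/\sqrt{V_\star}\big).\tag{40}$$

Put $B_N=N\mathsf d(\nu_{\mathbf s})$. By (36), $\max_js_j=O(1+B_N)$. After passing to a subsequence, one of two cases holds.

If $B_N\to\infty$, then (37), Lemma 3, and Chebyshev's inequality bound the probability in (40) by $O((1+B_N)/B_N^2)$, which tends to zero.

If $B_N$ is bounded, then so is $\max_js_j$, and $\mathcal I(\nu_{\mathbf s}^K)\to C_\star$. Uniqueness of the maximizer and (36) give $\nu_{\mathbf s}\to\nu_\star$. Since $\mathcal I(\nu_{\mathbf s})\le C_\star$, the bound (40) follows from (12). This proves Theorem 3.

*Ergodic capacity.* The lower bound follows from (38) and (11). For the upper bound, let $\mathbf X$ satisfy the average constraint, and put $P_{\mathbf s}=\int(s-1)\,d\nu_{\mathbf s}$. With the auxiliary output density $\mathbb E\,p_{\hat{\mathbf s}}$, (39) gives

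$$I(\mathbf X;\mathbf R)\le\mathbb E\,I(\mathbf s)+O(N^{2/3})+H(\hat{\mathbf s}),$$

where $H$ is the discrete entropy. The largest grid index $k$ of $\hat{\mathbf s}$ satisfies $\mathbb Ek\le N^{2/3}\log(1+n/\sigma^2)$. Hence

$$H(\hat{\mathbf s})\le H(k)+(\mathbb Ek+1)\log(n+1)=o(N).$$

With $K$ as in Appendix D, Lemma 3, (11), and (35) give

$$I(\mathbf s)\le N^2\big[C_\star+\lambda(P_{\mathbf s}-\sigma^{-2})\big]+o(N)$$

uniformly over all input matrices. Taking expectations and using $\mathbb EP_{\mathbf s}\le\sigma^{-2}$ proves Proposition 3. ∎
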